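# Generalized unary temporal logic without complement, on finite and infinite words

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a class of languages $\mathcal C$, the class $\mathrm{TL}(\mathcal C)$ is defined by unary temporal logic with modalities guarded by languages of $\mathcal C$. Place and Zeitoun characterized it over finite words when $\mathcal C$ is a Boolean algebra of regular languages closed under quotients: a regular language is in $\mathrm{TL}(\mathcal C)$ exactly when its $\mathcal C$-orbits are in $\mathsf{DA}$. We strengthen this theorem in two ways. It holds for every *lattice* of regular languages closed under quotients, and it holds over *infinite words* too. In all these cases, membership reduces to $\mathcal C$-separation. For example, definability in two-variable logic with "between" relations is decidable over infinite words. We also show that closure under quotients, closure under intersection and regularity cannot be dropped. In particular, there is a *finite* Boolean algebra $\mathcal C$ of regular languages for which $\mathrm{TL}(\mathcal C)$-membership is undecidable.

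## 1 Introduction

**Context.** A standard way to understand a logic on words is to solve its *membership problem*, that is, to decide which regular languages it defines. Two-variable first-order logic $\mathrm{FO}^2(<)$ is a central example. It is equivalent to unary temporal logic [5], and Thérien and Wilke [18] proved that it corresponds to the variety of monoids $\mathsf{DA}$. They also treated the extension by the successor. Krebs, Lodaya, Pandya and Straubing [7] later treated the extension by "between" relations.

**Operators.** Place and Zeitoun [15] unified these results through an operator $\mathcal C\mapsto\mathrm{TL}(\mathcal C)$. Each language $H\in\mathcal C$ provides two modalities, which jump to the right or to the left over an infix belonging to $H$. Their theorem concerns *prevarieties*, the Boolean algebras of regular languages closed under quotients. It says that a regular language of finite words is in $\mathrm{TL}(\mathcal C)$ if and only if certain monoids inside its syntactic monoid, the *$\mathcal C$-orbits*, are in $\mathsf{DA}$. Hence $\mathrm{TL}(\mathcal C)$-membership reduces to $\mathcal C$-separation. They then used this theorem, with the same hypotheses, to study the hierarchies obtained by iterating the operator [16].

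**Complement and infinite words.** The theorem has two restrictions. First, $\mathcal C$ must be closed under complement, which is not required in the generic characterization of polynomial closure [12]. Negation in formulas does not make up for this: $\neg\mathrm F_H\varphi$ does not jump over the complement of $H$. Second, words must be finite. Over infinite words, membership was solved by Wilke [20] for $\mathrm{FO}^2(<)$ and $\mathrm{FO}^2(<,+1)$, and algebraic characterizations were given by Diekert and Kufleitner [4] and by Kallas, Kufleitner and Lauser [6]. We know of no generic result, nor of one for "between" relations.

**Contributions.** We remove both restrictions. The characterization by orbits holds for every *positive prevariety* (a lattice of regular languages closed under quotients), over finite and over infinite words (Theorem 8). So does the reduction to separation. Dropping complement is a proper generalization: already a four-element lattice yields a class that is not $\mathrm{TL}(\mathcal D)$ for any prevariety $\mathcal D$ (Proposition 11).

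The construction of [15] relies on testing the exact image of an infix in a finite monoid. Without complement, a formula can only test a *lower bound* on this image in an ordered monoid. We therefore use a different method. We view words as paths in a graph of types, and show that equivalent words differ by insertions of loops. We then prove that each such loop is surrounded by two others which absorb it.

One would like the reduction to hold for *every* class of regular guards. We disprove this. Without quotients, membership is undecidable for a finite Boolean algebra, that is, for $\mathrm{FO}^2$ with the order and three fixed regular predicates (Theorem 15). Without intersection, it is undecidable for some class with decidable separation (Proposition 16). Without regularity, the characterization fails (Proposition 17).

**Organization of the paper.** Section 2 fixes the terminology and Section 3 presents orbits. Section 4 defines the logic and develops the tools on paths. The characterization is stated and proved in Section 5. Section 6 contains the negative results.

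## 2 Preliminaries

Let $A$ be a finite alphabet. A finite word $w$ has positions $0,\dots,|w|+1$, where the two extreme ones are labeled $min$ and $max$. An infinite word has positions $0,1,2,\dots$, where $0$ is labeled $min$. For $i<j$, we denote by $w(i,j)$ the infix lying strictly between $i$ and $j$.

**Classes.** A *class* is a set of languages of finite words. A *positive prevariety* is a class of regular languages that contains $\emptyset$ and $A^*$ and is closed under union, intersection and the quotients $H\mapsto u^{-1}H$ and $H\mapsto Hu^{-1}$. A *prevariety* is also closed under complement.

**Monoids.** In a finite monoid, $s^\omega$ is the idempotent power of $s$. The monoid is in $\mathsf{DA}$ when all its elements satisfy
$$(st)^\omega=(st)^\omega\,t\,(st)^\omega.\tag{1}$$
Taking $t=s$ gives $s^{\omega+1}=s^\omega$. An *ordered monoid* carries a partial order $\le$ compatible with multiplication. We use Green's preorders $\le_{\mathcal J},\le_{\mathcal R},\le_{\mathcal L}$ and the associated equivalences. The following facts are classical [10].

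**Lemma 1.** *In a finite monoid, if $s\mathrel{\mathcal J}t$ and $s\le_{\mathcal R}t$, then $s\mathrel{\mathcal R}t$, and likewise for $\mathcal L$. Two idempotents that are both $\mathcal R$- and $\mathcal L$-equivalent are equal. If one maximal subgroup of the minimal ideal $I$ of a finite semigroup is trivial, then $I$ is a rectangular band: $s^2=s$ and $srt=st$ for all $r,s,t\in I$.*

**Syntactic morphisms.** For $L\subseteq A^*$, we use the usual syntactic morphism $\alpha:A^*\to M$. For $L\subseteq A^\omega$, we use Arnold's [2]. It identifies $u$ and $v$ when, for all $x,y,z\in A^*$,
$$xuyz^\omega\in L\Leftrightarrow xvyz^\omega\in L\quad\text{and}\quad x(uy)^\omega\in L\Leftrightarrow x(vy)^\omega\in L,$$
with the convention $\varepsilon^\omega=\varepsilon$. In both cases $\alpha$ is surjective, and if $L$ is regular, then $M$ is finite and $\alpha$ is computable.

**Fact 2** ([2, 9]). *Let $L\subseteq A^\omega$ be regular, with syntactic morphism $\alpha$. If $\alpha(u_n)=\alpha(v_n)$ for all $n$ and the words $u_0u_1\cdots$ and $v_0v_1\cdots$ are infinite, then both or neither belong to $L$.*

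**Decision problems.** A language $L_1$ is *$\mathcal C$-separable* from $L_2$ if some member of $\mathcal C$ contains $L_1$ and is disjoint from $L_2$. This relation need not be symmetric. The *$\mathcal C$-separation* problem is to decide it for two regular languages of finite words.

## 3 Orbits

We keep the definitions of [14, 15]. Let $\alpha:A^*\to M$ be a morphism onto a finite monoid. A pair $(s,t)\in M^2$ is a *$\mathcal C$-pair* if $\alpha^{-1}(s)$ is not $\mathcal C$-separable from $\alpha^{-1}(t)$. The *$\mathcal C$-orbit* of an idempotent $e$ is
$$M_e=\{ete\mid (e,t)\text{ is a }\mathcal C\text{-pair}\}.$$
Orbits are computable when $\mathcal C$-separation is decidable. The next lemma is the ordered version of [13, Lemma 5.11].

**Lemma 3.** *Let $\mathcal C$ be a positive prevariety and $\mathbf H$ a finite subset of $\mathcal C$. There is a morphism $\eta:A^*\to N$ onto a finite ordered monoid such that:*

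1. *The preimage of every upper set of $N$ is in $\mathcal C$, and every member of $\mathbf H$ is such a preimage.*
2. *A pair $(s,t)$ is a $\mathcal C$-pair if and only if there are words $u,v$ with $\alpha(u)=s$, $\alpha(v)=t$ and $\eta(u)\le\eta(v)$.*

*Proof.* Add to $\mathbf H$ one separator for each pair that is not a $\mathcal C$-pair. Let $\mathbf Q$ be the finite set of all two-sided quotients of members of $\mathbf H$. Write $u\le v$ if every member of $\mathbf Q$ containing $u$ contains $v$. This preorder is compatible with concatenation and has finite index. Let $\eta$ be the quotient morphism. The upward closed languages are the unions of intersections of members of $\mathbf Q$, which gives the first item.

If $u,v$ as in the second item exist, then no member of $\mathbf H$ separates $\alpha^{-1}(s)$ from $\alpha^{-1}(t)$, so $(s,t)$ is a $\mathcal C$-pair. Otherwise, the upward closure of $\alpha^{-1}(s)$ is a separator in $\mathcal C$. ∎

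By the second item, $\mathcal C$-pairs are closed under componentwise product and include all pairs $(s,s)$. Hence $M_e$ is a monoid with identity $e$.

## 4 Generalized unary temporal logic

### 4.1 Definition

Formulas are built from $\top$, $min$, $max$ and the letters, using Boolean connectives and the modalities $\mathrm F_H$ and $\mathrm P_H$ for $H\in\mathcal C$ [13]. We call $H$ a *guard*. Atomic formulas test the label of the current position, and:

- $w,i\models\mathrm F_H\varphi$ if $w,j\models\varphi$ for some $j>i$ with $w(i,j)\in H$;
- $w,i\models\mathrm P_H\varphi$ if $w,j\models\varphi$ for some $j<i$ with $w(j,i)\in H$.

We omit the guard $A^*$. A word satisfies a formula when its position $0$ does. We write $\mathrm{TL}(\mathcal C)$ and $\mathrm{TL}^\omega(\mathcal C)$ for the definable subsets of $A^*$ and of $A^\omega$. The *rank* of a formula is its nesting depth of modalities. With finitely many guards, there are finitely many formulas of each rank, up to equivalence.

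**Remark 4.** When $\mathcal C$ is a Boolean algebra, this logic is equivalent to $\mathrm{FO}^2$ with the predicates "$x<y$ and $w(x,y)\in H$" for $H\in\mathcal C$ [5, 13]. The translation splits each quantifier according to the relative order of $x,y$ and to the guards containing the infix. It applies unchanged to infinite words.

### 4.2 Types and runs

For the rest of this section, we fix the kind of words considered (finite or infinite) and two morphisms $\alpha:A^*\to M$ and $\eta:A^*\to N$, where $M$ is finite and $N$ is finite and ordered. Let $\beta=(\alpha,\eta):A^*\to M\times N$. The guards are the preimages of upper sets of $N$, so they are closed under quotients. We write $\mathrm F_{\ge n}$ and $\mathrm P_{\ge n}$ when the guard is $\{u\mid\eta(u)\ge n\}$. We use the following unfolding rule and its mirror image:

> $\mathrm F_H\varphi$ holds at $i$ if and only if either $\varepsilon\in H$ and $\varphi$ holds at $i+1$, or $i+1$ carries a letter $a$ and satisfies $\mathrm F_{a^{-1}H}\varphi$.

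The next construction is a variant of the usual tableau automaton of temporal logic [19]. A *cut* is a pair $(i,i+1)$ of consecutive positions. Its *$k$-type* consists of the formulas $\mathrm F_H\varphi$ of rank at most $k$ true at $i$, and the formulas $\mathrm P_H\varphi$ of rank at most $k$ true at $i+1$.

Consider the finite graph whose vertices are the $k$-types of cuts. It has an edge $(\sigma,a,\tau)$ whenever, in some word, a position labeled $a\in A$ lies between cuts of types $\sigma$ and $\tau$. Its paths are called *$k$-paths*. A *$k$-loop* is a finite, possibly empty, $k$-path from a vertex to itself. We apply $\alpha,\eta,\beta$ to finite paths through their labels.

The cuts of a word describe a $k$-path, its *$k$-run*. We say that $xy$ is a run *through* $\tau$ if $x$ is finite and ends at $\tau$. For $j\le k$, every $k$-type determines a $j$-type. We thus view $k$-paths as $j$-paths without further notice. For instance, a $j$-loop at a $k$-type $\tau$ is a loop at the $j$-type determined by $\tau$.

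By unfolding, the formulas of rank at most $k$ true at a position determine the $k$-types of the adjacent cuts. Conversely, they are determined by these types and the label. Hence each edge $d$ has a formula $\chi_d$ of rank at most $k$ that holds exactly at the positions where the run takes $d$.

**Lemma 5.** *Let $xy$ and $x'y'$ be $k$-runs through $\sigma$ and $\tau$ respectively, and let $\pi$ be a finite $k$-path from $\sigma$ to $\tau$. Then $x\pi y'$ is a $k$-run.*

*Proof.* Every edge lies on a run. By induction on $\pi$, it thus suffices to treat the case where $\pi$ is empty. Let $w_1,w_2,w$ be the labels of $xy$, $x'y'$, $xy'$. Associate the positions $0,\dots,|x|$ of $w$ with those of $w_1$, and the later ones with the corresponding positions of $w_2$. We show by induction on formulas of rank at most $k$ that associated positions agree. This implies that $xy'$ is the run of $w$.

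Consider the formulas $\mathrm F_H\psi$, for all $H$ at once. After position $|x|$, the claim follows from the induction hypothesis on $\psi$. For the same reason, $\mathrm F_H\psi$ holds at $|x|$ in $w$ exactly when it holds at $|x'|$ in $w_2$. Since $\sigma=\tau$, this means that it holds at $|x|$ in $w_1$. Earlier positions are handled one by one, by unfolding. Past modalities are symmetric. ∎

### 4.3 Expansions

A *frame* is a loop $E$ such that $\beta(E)$ is idempotent. Empty loops are frames. For finite $k$-paths, we write $\pi\to\pi'$ in two situations:

- *Replacement:* $\pi$ and $\pi'$ have the same endpoints and $\beta(\pi)=\beta(\pi')$.
- *Insertion:* $\pi=uEv$ and $\pi'=uEREv$, where $E$ is a frame and $R$ is a loop at the same vertex with $\eta(E)\le\eta(R)$.

Let $\preceq$ be the reflexive transitive closure of $\to$. It is compatible with concatenation and with lowering the rank. Moreover, $\pi\preceq\pi'$ implies $\eta(\pi)\le\eta(\pi')$.

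The next lemma uses factorization forests in the way they are used for polynomial closure [11, 12].

**Lemma 6.** *For every $k$ there is $\theta(k)\ge k$ with the following property. Let $K\ge\theta(k)$ and let $xy$ be a $K$-run through $\tau$.*

1. *For every finite $K$-path $\pi$ starting at $\tau$, some prefix $\pi'$ of $y$ satisfies $\pi\preceq\pi'$ as $k$-paths. Symmetrically, if $\pi$ ends at $\tau$, this holds for some suffix $\pi'$ of $x$.*
2. *If $x'y'$ is another $K$-run through $\tau$, then $x'\preceq x$ as $k$-paths.*

*Proof.* We first find a bound $b$, depending on $k$, such that every nonempty finite $k$-path $\pi$ has a factorization $d_1R_1d_2\cdots R_{r-1}d_r$ into $r\le b$ edges $d_h$ and loops $R_h$, with the following property:

> $\pi\preceq d_1R'_1d_2\cdots R'_{r-1}d_r$ whenever each $R'_h$ is a loop at the same vertex as $R_h$ with $\eta(R_h)\le\eta(R'_h)$.

Map each path to the triple formed by its source, its image under $\beta$ and its target. With a zero for undefined products, these triples form a finite semigroup. By Simon's theorem [17], $\pi$ has a factorization tree of bounded height in which each inner node has either two children, or children that all have the same idempotent image.

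We argue by induction on this tree. A leaf is a single edge. At a node with children $\pi_1,\dots,\pi_n$, we join the factorizations of $\pi_1$ and $\pi_n$ by the loop $R=\pi_2\cdots\pi_{n-1}$. Let $R'$ be a loop at the same vertex with $\eta(R)\le\eta(R')$. If $n=2$, then $\pi\to\pi_1R'\pi_2$ by an insertion at an empty frame. If $n\ge3$, then $\pi_1$ is a frame with $\eta(\pi_1)=\eta(R)$, so
$$\pi\to\pi_1\to\pi_1R'\pi_1\to\pi_1R'\pi_n.$$
The number of edges at most doubles at each level, which gives $b$.

Set $\theta(k)=k+b+1$. In the first item, we may assume that $\pi$ is nonempty. Factorize it as a $k$-path and consider
$$\mathrm F_{\ge1}\bigl(\chi_{d_1}\wedge\mathrm F_{\ge\eta(R_1)}(\chi_{d_2}\wedge\cdots\wedge\mathrm F_{\ge\eta(R_{r-1})}\chi_{d_r})\bigr).$$
By Lemma 5, $x\pi$ extends to a $K$-run, so this formula belongs to $\tau$. Hence $y$ has a prefix $\pi'=R'_0d_1R'_1\cdots d_r$, where the $R'_h$ are $k$-loops, $\eta(R'_0)\ge1$ and $\eta(R'_h)\ge\eta(R_h)$ for $h\geq 1$. Inserting $R'_0$ at an empty frame, we get $\pi\preceq\pi'$.

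For the second item, note that $x$ and $x'$ start at the same $k$-type. Indeed, $\tau$ specifies it through a formula $\mathrm P(min\wedge\psi)$. We now apply the mirror argument to $\pi=x'$, ending the formula with $\mathrm P_{\ge1}\,min$ (this is the whole formula if $x'$ is empty). The suffix obtained is then all of $x$. ∎

A first consequence is that, as far as $\eta$ is concerned, an inserted loop is absorbed by what follows it.

**Lemma 7.** *For every $j$ there is $k\ge j$ with the following property. Let $xy$ be a $k$-run through $\tau$. Let $E$ be a $k$-frame and $R$ a $k$-loop at $\tau$, with $\eta(E)\le\eta(R)$. Then $y$ has a prefix $T$ which is a $j$-loop at $\tau$ and satisfies $\eta(E)\le\eta(T)$ and $\eta(ERET)=\eta(ET)$.*

*Proof.* Let $k=\theta^{|N|+1}(j)$ and $T_0=E$. Applying Lemma 6 repeatedly, we get prefixes $T_1,\dots,T_{|N|+1}$ of $y$ which are loops at $\tau$ of decreasing ranks, all at least $j$, with $\eta(ERET_h)\le\eta(T_{h+1})$. Therefore,
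$$\eta(ET_h)\le\eta(ERET_h)\le\eta(ET_{h+1}),$$
and $\eta(E)\le\eta(T_h)$ for every $h$. The nondecreasing sequence $\eta(ET_1),\dots,\eta(ET_{|N|+1})$ has two equal consecutive terms, say at $h$ and $h+1$. Take $T=T_h$. ∎

## 5 Algebraic characterization of $\mathrm{TL}(\mathcal C)$ and $\mathrm{TL}^\omega(\mathcal C)$

### 5.1 Statement

**Theorem 8.** *Let $\mathcal C$ be a positive prevariety. Let $L$ be a regular subset of $A^*$ (resp. $A^\omega$) and let $\alpha:A^*\to M$ be its syntactic morphism. The following are equivalent:*

1. *$L\in\mathrm{TL}(\mathcal C)$ (resp. $L\in\mathrm{TL}^\omega(\mathcal C)$).*
2. *All $\mathcal C$-orbits for $\alpha$ are in $\mathsf{DA}$.*

The main theorem of [15] is the case where $\mathcal C$ is closed under complement and $L\subseteq A^*$. As the second condition is decidable once the orbits are known, we obtain a transfer result.

**Corollary 9.** *If a positive prevariety $\mathcal C$ has decidable separation, then $\mathrm{TL}(\mathcal C)$ and $\mathrm{TL}^\omega(\mathcal C)$ have decidable membership.*

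### 5.2 Application to particular classes

We start with infinite words. The classes $\mathrm{ST}=\{\emptyset,A^*\}$ and $\mathrm{DD}=\{\emptyset,\{\varepsilon\},A^+,A^*\}$ give back the decidability of $\mathrm{FO}^2(<)$ and $\mathrm{FO}^2(<,+1)$ [20, 4, 6].

Next, let $\mathrm{AT}$ be the Boolean algebra generated by the languages $A^*aA^*$. It corresponds to the logic $\mathrm{FO}^2(<,\mathit{Bet})$ of [7]. The $\mathrm{AT}$-orbit of $e$ is $eN_ee$, where $N_e$ is the submonoid generated by the elements $s\ge_{\mathcal J}e$. This is shown in [15], by an argument that only uses the surjectivity of $\alpha$. The monoids in which every $eN_ee$ is in $\mathsf{DA}$ form the variety $\mathsf M_e\mathsf{DA}$.

**Corollary 10.** *A regular language of infinite words is definable in $\mathrm{FO}^2(<,\mathit{Bet})$ if and only if its syntactic monoid is in $\mathsf M_e\mathsf{DA}$. This is decidable.*

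Corollary 9 also applies to the group languages [3], and to $\mathrm{TL}(\mathrm{TL}(\mathrm{ST}))$ and $\mathrm{TL}(\mathrm{TL}(\mathrm{DD}))$ [16], since these classes have decidable separation. The last two cases give level three of the corresponding hierarchies over infinite words.

We now check that the theorem reaches new classes of finite words as well.

**Proposition 11.** *Let $A=\{a,b,\#\}$, $H=\{\varepsilon\}\cup A^*\#A^*$ and $\mathcal C=\{\emptyset,A^*\#A^*,H,A^*\}$. Then $\mathcal C$ is a positive prevariety, and $\mathrm{TL}(\mathcal C)\ne\mathrm{TL}(\mathcal D)$ for every prevariety $\mathcal D$.*

*Proof.* The closure properties are immediate. The language $K=\{a,b\}^*aa\{a,b\}^*$ is in $\mathrm{TL}(\mathcal C)$, being defined by $\neg\mathrm F\#\wedge\mathrm F(a\wedge\mathrm F_Ha)$.

On the other hand, $A^*aaA^*\notin\mathrm{TL}(\mathcal C)$. Indeed, every element of its syntactic monoid other than $1$ is the image of a word containing $\#$. So the orbit of $1$ is the whole monoid, where the images $s$ of $b$ and $t$ of $a$ violate (1). Likewise, $A^*bbA^*\notin\mathrm{TL}(\mathcal C)$.

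It remains to show that if $K\in\mathrm{TL}(\mathcal D)$, then so is one of these two languages. Take $\eta$ from Lemma 3 for $\mathcal D$ and the syntactic morphism of $K$. Suppose that $\eta(a)^p=\eta(b)^p=1$ for some $p\ge2$. Then the syntactic images $s$ of $b^p$ and $t$ of $(ab^p)^{p-1}a$ lie in the orbit of $1$ and violate (1), contradicting Theorem 8.

So one of $\eta(a),\eta(b)$ is not invertible, say $\eta(a)$. Let $B$ be the set of letters with an invertible image. The language $B^*$ is recognized by $\eta$, and it is in $\mathcal D$ because $\mathcal D$ is a Boolean algebra. As $a\notin B$, the formula $\mathrm F(a\wedge\mathrm F_{B^*}a\wedge\neg\mathrm F_{B^*}\neg a)$ defines $A^*aaA^*$. ∎

### 5.3 Proof of Theorem 8

**From the logic to $\mathsf{DA}$.** We reduce this direction to a result of Thérien and Wilke [18]: if $S$ is the syntactic semigroup of a language of $\mathrm{TL}(\mathrm{DD})$, then $eSe\in\mathsf{DA}$ for every idempotent $e\in S$.

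Let $L$ be defined by a formula of rank $k$, and apply Lemma 3 to its guards. Let $e\in M$ be idempotent and let $s,t\in M_e$. There are words $x_1,y_1,x_2,y_2$ with $\alpha(x_h)=e$, $\eta(x_h)\le\eta(y_h)$, $e\alpha(y_1)e=s$ and $e\alpha(y_2)e=t$. Choose $p\geq 1$ such that $z=(x_1x_2)^p$ has an idempotent image $f=\eta(z)$. Define a morphism $\gamma:B^*\to A^*$ on $B=\{b_0,b_1,b_2\}$ by
$$\gamma(b_0)=z,\qquad\gamma(b_1)=z\,y_1x_2(x_1x_2)^{p-1}z,\qquad\gamma(b_2)=z\,x_1y_2(x_1x_2)^{p-1}z.$$
Then $\alpha\circ\gamma$ maps $b_0,b_1,b_2$ to $e,s,t$. Moreover, $\delta=\eta\circ\gamma$ maps each letter to an element of $fNf$ that is at least $f$.

Thus, inserting a letter in a nonempty word can only increase its image under $\delta$. By Higman's lemma [8], for every upper set $U$, the language $\delta^{-1}(U)\cap B^+$ is a finite union of languages $B^*c_1B^*\cdots c_qB^*$ with $c_1,\dots,c_q\in B$. The modalities guarded by $\delta^{-1}(U)$ can therefore be expressed with the guards $B^*$ and $\{\varepsilon\}$. From now on, formulas over $B$ use the guards $\delta^{-1}(U)$. Those of rank at most $k+1$ define finitely many languages, all in $\mathrm{TL}(\mathrm{DD})$.

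Let $n\geq 1$ be such that $n$-th powers are idempotent in $M$ and in the syntactic semigroups of these languages. Write $\bar b_h=b_0^nb_hb_0^n$. By the result of Thérien and Wilke, the words
$$w_1=(\bar b_1\bar b_2)^n\qquad\text{and}\qquad w_2=w_1\bar b_2w_1$$
satisfy the same formulas of rank at most $k+1$. In particular, $\delta(w_1)=\delta(w_2)$.

Consider a finite or infinite word over $A$ with any number of holes. Let $W_1$ and $W_2$ be obtained by filling all holes with $\gamma(w_1)$ and $\gamma(w_2)$ respectively. For $r\le k$, say that a position of $W_1$ and one of $W_2$ are *$r$-matched* in two cases:

- They are the same position outside the holes.
- They lie in the same hole, at the same offset in the images of positions $i_1$ of $w_1$ and $i_2$ of $w_2$, and $i_1,i_2$ agree on all formulas of rank at most $r+1$.

We show by induction that $r$-matched positions agree on formulas of rank at most $r$. They have the same label. For $r\ge1$, we must answer each jump from one of them by a jump from the other. The targets must be $(r-1)$-matched, and the image under $\eta$ of the new infix must be at least that of the original one. Note that formulas of rank $1$ determine the images under $\delta$ of the prefix and of the suffix at a position.

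- If the target is outside the holes, we copy it. If it is in the image of the same letter occurrence as the source, we copy its offset.
- If it is in a hole not containing the source, we choose a position of the other word over $B$ agreeing with the target's up to rank $r$, and keep the hole and the offset. This position exists because $w_1$ and $w_2$ agree up to rank $k+1$. The two infixes have the same image.
- Otherwise, the jump stays in one hole and induces a jump from $i_1$ or $i_2$ over an infix $u\in B^*$. Since $i_1,i_2$ agree up to rank $r+1$, we can answer it using the guard $\{v\mid\delta(v)\ge\delta(u)\}$, and keep the offset.

Hence $W_1\in L\Leftrightarrow W_2\in L$. This covers all contexts in the definition of the syntactic morphism. So $\alpha(\gamma(w_1))=\alpha(\gamma(w_2))$, which is (1).

**From $\mathsf{DA}$ to the logic.** Assume that all orbits are in $\mathsf{DA}$. Take $\eta$ from Lemma 3 and use the notation of Sections 4.2 and 4.3. All guards are in $\mathcal C$. We prove that membership in $L$ depends only on the formulas of some bounded rank. This makes $L$ a Boolean combination of definable languages.

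By Lemma 6, it essentially suffices to show that insertions in runs of high rank preserve membership in $L$. The loops that can be inserted at a given frame form a semigroup. We shall prove that a run always contains, on each side of the frame, a loop from the minimal ideal of this semigroup. These two loops absorb whatever is inserted between them.

Let $E$ be a $K$-frame at $\tau$, and let $j\le K$. Define
$$X_j(E)=\{\beta(R)\mid R\text{ is a }j\text{-loop at }\tau\text{ and }\eta(E)\le\eta(R)\}.$$
This subsemigroup of $M\times N$ contains $\beta(E)$, and it can only shrink when $j$ grows. For $I\subseteq M\times N$, we write $\bar I$ for its projection on $N$.

**Lemma 12.** *Let $I$ be the minimal ideal of $X=X_j(E)$. Its elements are idempotent, and $srt=st$ for all $s,t\in I$ and $r\in X$. The set $\bar I$ is an ideal of $\bar X$ consisting of $\mathcal J$-equivalent idempotents.*

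*Proof.* Let $b=\beta(E)=(e,f)$ and $(m,n)\in bXb$. By Lemma 3, $m\in M_e$, so $m^{\omega+1}=m^\omega$. Moreover, $n=nf\le n^2$, so the powers of $n$ are nondecreasing and $n^{\omega+1}=n^\omega$. Hence $bXb$ contains no nontrivial group.

For $s\in I$, the maximal subgroup of $I$ at $(bsb)^\omega$ is contained in $bXb$. By Lemma 1, $I$ is a rectangular band. Finally, $srt=s(sr)t=st$, and the claim on $\bar I$ follows by projection. ∎

The *depth* of $n\in N$ is the largest $q$ for which there is a chain $n<_{\mathcal J}n_1<_{\mathcal J}\cdots<_{\mathcal J}n_q$ in $N$. It is less than $|N|$. The following statement is the core of the proof.

**Proposition 13.** *For all $\ell,j\in\mathbb N$, there is $K\ge j$ with the following property. For every $K$-frame $E$ at a type $\tau$, there is $i$ with $j\le i\le K$ such that, if $I$ is the minimal ideal of $X_i(E)$, then for every $K$-run $xy$ through $\tau$:*

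1. *There are a suffix $S$ of $x$ and a prefix $T$ of $y$ which are $i$-loops at $\tau$, whose images under $\eta$ are at least $\eta(E)$ and belong to $\bar I$.*
2. *If the elements of $\bar I$ have depth less than $\ell$, then moreover $\beta(S),\beta(T)\in I$.*

*Proof.* We use induction on $\ell$.

*Choice of the ranks.* For each $i$, let $\kappa(i)$ be at least the integer given by Lemma 7 for $i$. If $\ell\ge1$, let it also be at least the integer given by the proposition for $\ell-1$ and $i$. Both statements remain true for larger integers. By Ramsey's theorem, there is $m$ such that every sequence of $m$ elements of $M\times N$ has a nonempty block of consecutive terms whose product is idempotent. Define
$$j_0=j,\qquad j_{r+1}=\theta^m(\kappa(j_r)),\qquad K=j_{|M||N|}.$$

Fix $E$. The sets $X_{j_r}(E)$ are nonempty and nonincreasing, so two consecutive ones coincide, say for $r$ and $r+1$. With $i=j_r$ and $k=\kappa(i)$, we get
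$$X_i(E)=X_k(E)=X_{\theta^m(k)}(E).$$
Call this set $X$ and let $I$ be its minimal ideal. Choose an element $z$ of $\bar I$ that is maximal for the order $\le$ of $N$. Choose a $\theta^m(k)$-loop $Z$ at $\tau$ with $\beta(Z)\in I$ and $\eta(Z)=z$.

*Choice of $S$ and $T$.* Let $xy$ be a $K$-run through $\tau$. Applying Lemma 6 $m$ times, we get a prefix $T=T_1\cdots T_m$ of $y$ in which each $T_h$ is a $k$-loop at $\tau$ with $Z\preceq T_h$. In particular, $\beta(T_h)\in X$. Some product $G$ of consecutive $T_h$ is a frame. Since $\beta(Z)$ is idempotent, $Z\preceq G$. We prove the following.

> **Claim.** $\eta(G)=z$. If $z$ has depth less than $\ell$, then $\beta(G)\in I$.

As $I$ and $\bar I$ are ideals, this gives both items for $T$. The suffix $S$ is obtained symmetrically.

*First part of the claim.* Among the $k$-loops $R_0$ at $\tau$ with $\eta(R_0)\ge\eta(G)$, choose one for which $g=\eta(GR_0G)$ is maximal. Let $\hat G=GR_0G$. We have $z\le\eta(G)\le g$ and $g\in\bar X$. Furthermore,
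$$g\,\eta(W)\,g=g\quad\text{for every $i$-loop $W$ at $\tau$ with }\eta(W)\ge\eta(G).\tag{2}$$
Indeed, since $X_i(E)=X_k(E)$, we may assume that $W$ is a $k$-loop. Then $R_0GWGR_0$ is a candidate for $R_0$, and it gives the value $g\eta(W)g\ge g\eta(G)\eta(G)=g$. Maximality yields (2). Taking $W=G$ shows that $g$ is idempotent.

Fix a chain of $k$-loops
$$Z=Z_0\to Z_1\to\cdots\to Z_n=G\to Z_{n+1}=\hat G.$$
We show by descending induction that $g\eta(Z_h)g=g$. This is clear for $h=n+1$, and replacements do not change images. Consider an insertion
$$Z_h=uDv,\qquad Z_{h+1}=uDRDv,\tag{3}$$
where $D$ is a frame at a vertex $\sigma$, and assume that $g\eta(Z_{h+1})g=g$. We first observe that
$$g\le_{\mathcal J}\eta(W)\quad\text{for every $i$-loop $W$ at $\sigma$ with }\eta(W)\ge\eta(D).\tag{4}$$
Indeed, $W'=\hat GuDRDWDv\hat G$ is an $i$-loop at $\tau$, and $\eta(W')\ge g\eta(Z_{h+1})g=g$. By (2), $\eta(W')=g\eta(W')g=g$. This proves (4).

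By Lemma 5, $(x\hat Gu)(v\hat Gy)$ is a $k$-run through $\sigma$. Lemma 7 gives a prefix $T'$ of $v\hat Gy$ which is an $i$-loop at $\sigma$, with $\eta(T')\ge\eta(D)$ and $\eta(DRDT')=\eta(DT')$.

We have $\eta(v\hat G)\in\eta(T')N$. This is obvious if $T'$ is a prefix of $v\hat G$. Otherwise $T'=v\hat Gv'$, and (4) gives $g\le_{\mathcal J}\eta(T')\le_{\mathcal J}g\eta(v')$. Then $g\eta(v')\mathrel{\mathcal R}g$ by Lemma 1, so $\eta(v')$ can be cancelled by a right multiplication. It follows that $\eta(DRDv\hat G)=\eta(Dv\hat G)$, whence $g\eta(Z_h)g=g\eta(Z_{h+1})g=g$.

For $h=0$, we get $g=gzg\in\bar I$. Since $z\le\eta(G)\le g$ and $z$ is maximal in $\bar I$, we conclude that $z=\eta(G)=g$. Consequently $\eta(Z_h)=z$ for all $h$, and (4) holds for every insertion of the chain.

*Second part of the claim.* Assume that $z$ has depth less than $\ell$, so $\ell\ge1$. Let $c=\alpha(G)$. We show by descending induction on $h\le n$ that $c\,\alpha(Z_h)\,c=c$. For $h=0$, this gives $\beta(G)=\beta(GZG)\in I$, as required.

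Again, only an insertion (3) needs an argument. Assume that $c\,\alpha(Z_{h+1})\,c=c$. Apply the proposition, for $\ell-1$ and $i$, to the frame $D$ and the $k$-run $(xGu)(vGy)$ through $\sigma$. We obtain a rank $i'$ with $i\le i'\le k$, the minimal ideal $I'$ of $X_{i'}(D)$, a suffix $S'$ of $xGu$ and a prefix $T'$ of $vGy$. The elements of $\bar I'$ are $\mathcal J$-equivalent, and they are $\mathcal J$-above $z$ by (4). There are two cases.

*Case 1: they are strictly $\mathcal J$-above $z$.* Their depth is then less than $\ell-1$, so $\beta(S'),\beta(T')\in I'$. Lemma 12 gives
$$\beta(S'DRDT')=\beta(S'DT').$$
Neither $S'$ nor $T'$ contains $G$ as a factor, since $\eta(G)=z$. Hence $S'$ is a suffix of $Gu$ and $T'$ is a prefix of $vG$. Therefore $\alpha(GZ_hG)=\alpha(GZ_{h+1}G)=c$.

*Case 2: they are $\mathcal J$-equivalent to $z$.* Consider the loop $Y=DvGuD$ at $\sigma$. We first show that $\eta(Y)\ge\eta(D)$.

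Since $\eta(uDv)=\eta(G)=z$, the element $\eta(Y)$ is idempotent and $\eta(GuYvG)=z$. So $\eta(Y)$ and $\eta(DvG)$ are $\mathcal J$-equivalent to $z$. The same holds for $\eta(DT')$ and for the idempotent $z'=\eta(DT'S'D)$, since both are in $\bar I'$. One of the paths $DvG$ and $DT'$ is a prefix of the other. Lemma 1 thus gives
$$\eta(Y)\mathrel{\mathcal R}\eta(DvG)\mathrel{\mathcal R}\eta(DT')\mathrel{\mathcal R}z'.$$
Symmetrically, $\eta(Y)\mathrel{\mathcal L}z'$. Therefore $\eta(Y)=z'\ge\eta(D)$.

By Lemma 3, both $t=\alpha(Y)$ and $s=\alpha(DRD)$ belong to the orbit of $\alpha(D)$. We finish with a computation typical of proofs that $\mathsf{DA}$ is local [1]. Let $p=\alpha(GuD)$ and $q=\alpha(DvG)$. Then
$$t=qp,\qquad psq=c,\qquad cp=p,\qquad qc=q.$$
Thus $(st)^2=sq(psq)p=st$. Equation (1) in the orbit now reads $st=st\cdot t\cdot st$, that is,
$$sqp=sqp\,qp\,sqp.$$
Multiplying by $p$ on the left and by $sq$ on the right gives $c=c\,(pq)\,c=pq$. Since $pq=\alpha(GZ_hG)$, the induction is complete. ∎

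Let $K$ be given by Proposition 13 for $\ell=|N|$ and $j=0$. The second item of the proposition then always applies. For two paths or words, we write $\pi\sim\pi'$ when both or neither of their labels are in $L$.

**Lemma 14.** *If $x\pi y$ is a $K$-run and $\pi\preceq\pi'$ as $K$-paths, then $x\pi y\sim x\pi'y$.*

*Proof.* By Lemma 5, each step of the chain turns a run into a run. Replacements preserve membership in $L$ (for infinite words, by Fact 2). Consider an insertion, which turns a run $x'Ey'$ into $x'EREy'$. Proposition 13, applied to $E$ and the run $x'y'$, gives a suffix $S$ of $x'$ and a prefix $T$ of $y'$ whose images lie in the minimal ideal. By Lemma 12, $\beta(SERET)=\beta(SET)$. So the insertion preserves membership as well. ∎

**Finite words.** Let $w,w'\in A^*$ satisfy the same formulas of rank at most $\theta(K)+1$. Using formulas $\mathrm F(max\wedge\psi)$, we see that their last cuts have the same $\theta(K)$-type. By the second item of Lemma 6, their $K$-runs are related by $\preceq$. Lemma 14 yields $w\sim w'$. Hence $L\in\mathrm{TL}(\mathcal C)$.

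**Infinite words.** Let $w,w'\in A^\omega$ satisfy the same formulas of rank at most $\theta(K)+2$. Some edge $d$ occurs infinitely often in the $\theta(K)$-run of $w$. This is expressed by $\neg\mathrm F\neg\mathrm F\chi_d$, so the same is true for $w'$. Let $\tau$ be the source of $d$. By Ramsey's theorem, the two runs can be written
$$xE_1E_2\cdots\qquad\text{and}\qquad x'E'_1E'_2\cdots,$$
where the $E_n$ are nonempty frames at $\tau$ with a common image $b$ under $\beta$, and the $E'_n$ are nonempty frames at $\tau$ with a common image $b'$. Write $E=E_1$ and $E'=E'_1$.

By Lemma 6, $x\preceq x'$ as $K$-paths. Lemma 14 and Fact 2 give $w\sim x'E_1E_2\cdots\sim x'E^\omega$. Also, $w'\sim x'E'^\omega$. It remains to prove that $x'E'^\omega\sim x'E^\omega$.

Apply Proposition 13 to the frame $E$ and to the two runs $x'E_1E_2\cdots$ and $x'E'_1E'_2\cdots$. We get a suffix $S$ of $x'$, a prefix $T$ of $E_1E_2\cdots$ and a prefix $T'$ of $E'_1E'_2\cdots$, whose images lie in the same minimal ideal $I$. Since $b\le_{\mathcal R}\beta(T)$ and $\beta(T)$ is idempotent, $b=\beta(T)b\in I$.

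Let $V=T'E$ and $g=\beta(V)\in I$. By Lemma 12, $gb=g$, $bg=b$ and $g\mathrel{\mathcal R}\beta(T')$. Thus $b'\le_{\mathcal R}g$ and $g\mathrel{\mathcal J}b$, so $b'\le_{\mathcal J}b$. Exchanging the roles of $w$ and $w'$ gives $b\le_{\mathcal J}b'$. By Lemma 1, $b'\mathrel{\mathcal R}g$, so $gb'=b'$ and $b'g=g$. Fact 2 now gives
$$x'E'^\omega\sim x'(VE')^\omega=x'V(E'V)^\omega\sim x'V^\omega\sim x'(VE)^\omega=x'V(EV)^\omega\sim x'VE^\omega.$$
Finally, $x'$ ends with $S$, and $\beta(SVE)=\beta(SE)$ by Lemma 12. Hence $x'VE^\omega\sim x'E^\omega$. This proves $L\in\mathrm{TL}^\omega(\mathcal C)$ and completes the proof of Theorem 8. ∎

## 6 Necessity of the remaining hypotheses

Closure under union is only a normalization, since a modality guarded by a union is a disjunction. We now examine quotients, intersection and regularity, over finite words.

### 6.1 Quotients

Every finite class of regular languages has decidable separation. The next theorem thus shows that Corollary 9 fails without quotients, even for Boolean algebras.

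**Theorem 15.** *There are an alphabet and a finite Boolean algebra $\mathcal C$ of regular languages over it such that $\mathrm{TL}(\mathcal C)$-membership is undecidable.*

*Proof.* We adapt the classical encoding of computations by rational relations. The guards let the logic read two interleaved tracks, but not the way they are interleaved.

*The class.* Fix a deterministic Turing machine whose halting problem is undecidable. Its configurations are words over an alphabet $\Gamma$. Let $\Sigma=\Gamma\cup\{;\}$, and let $A$ consist of $\Sigma$ and the seven symbols $[$, $]$, $\langle$, $\rangle$, $\vdash$, $\dashv$, $\#$. Define
$$T_1=\{[a]\mid a\in\Sigma\},\qquad T_2=\{\langle a\rangle\mid a\in\Sigma\}.$$
A word $u\in(T_1\cup T_2)^*$ encodes a pair $(u_1,u_2)$ of words over $\Sigma$, its two *tracks*.

One step of the machine copies the configuration except in a bounded window. So there is a regular language $S\subseteq(T_1\cup T_2)^*$ that encodes exactly the pairs $(c{;}\,,\,c'{;})$ where $c'$ is the successor of $c$. Let $V_1=S^+$. Let
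$$V_2=\{[a]\mid a\in\Gamma\}^*\;[;]\;\{[a]\langle a\rangle\mid a\in\Sigma\}^*,$$
which encodes the pairs $(c{;}y,\;y)$ with $c\in\Gamma^*$ and $y\in\Sigma^*$. Counting semicolons shows that $V_1$ and $V_2$ are disjoint. Let $\mathcal C$ be the Boolean algebra generated by the three disjoint languages
$$H_1=\{\,],\vdash\}\,T_2^*\,[\;,\qquad H_2=\{\,\rangle,\vdash\}\,T_1^*\,\langle\;,\qquad H_3={\vdash}(V_1\cup V_2){\dashv}.$$

For a configuration $c$, let $V_c$ be the set of words of $V_2$ whose first track starts with $c{;}$. Let $L_c=A^*{\vdash}V_c{\dashv}A^*$. This regular language is computable from $c$. We prove that $L_c\in\mathrm{TL}(\mathcal C)$ if and only if the machine halts from $c$.

*The halting case.* Let $c=c_0,\dots,c_m$ be the computation, and let $z=c_1{;}\cdots c_m{;}$. We claim that a word $u\in V_1\cup V_2$ is in $V_c$ if and only if $u_1=c{;}y$, where $y$ and $u_2$ coincide when truncated to length $|z|$.

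This is clear for $u\in V_2$. Suppose that $u\in V_1$ satisfies the condition. If $u_1$ starts with $c_0{;}\cdots c_h{;}$ and $h<m$, then $u_2$ starts with $c_1{;}\cdots c_{h+1}{;}$, and so does $y$. By induction, $c_m$ is one of the configurations of $u_1$. This is impossible, as it has no successor. The claim follows.

A position satisfying $\mathrm F_{H_3}\top$ is followed by a unique factor ${\vdash}u{\dashv}$ with $u\in V_1\cup V_2$. From it, successive jumps guarded by $H_1$ visit exactly the letters of $u_1$, in order, and jumps guarded by $H_2$ visit those of $u_2$. So a formula can test the condition of the claim, which concerns prefixes of bounded length. Hence $L_c\in\mathrm{TL}(\mathcal C)$.

*The non-halting case.* Let $c=c_0,c_1,\dots$ be the computation. Fix $k\geq1$ and let $n=2k+1$. Choose $v\in V_c$ and $u\in V_1$, both with first track $c_0{;}\cdots c_n{;}$. Their second tracks are $c_1{;}\cdots c_n{;}$ and $c_1{;}\cdots c_{n+1}{;}$ respectively. Define three *blocks* and a word $Q$:
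$$B=\#{\vdash}v{\dashv}\#,\qquad B'=\#{\vdash}u{\dashv}\#,\qquad B''=\#{\vdash}v\#,\qquad Q=B'B''.$$
Then $w=Q^kBQ^k$ is in $L_c$, and $w'=Q^{2k}$ is not. We show that they satisfy the same formulas of rank at most $k$.

A *link* is a pair of positions whose infix is in some $H_h$. Every link stays within one block. In $B$ and $B'$, the links form a tree rooted at the first $\#$. It has one branch for each track, and one link to the last $\#$. In $B''$, this last link is missing. The *local $r$-type* of a position is the set of formulas of rank at most $r$ with guards $H_1,H_2,H_3$ that it satisfies.

Every local $k$-type occurring in $B$ occurs in $Q$. For isolated positions, and for those at distance at most $k$ from the root, it occurs in $B'$, because the two trees coincide up to distance $2k$. For the other positions, it occurs in $B''$.

For $r\le k$, the *$r$-border* of $w$ or $w'$ consists of the two extreme positions and of the first $r$ and last $r$ copies of $Q$. A position of $w$ and one of $w'$ are *$r$-matched* if they are the same position of the $r$-border, or if both lie outside it and have the same local $r$-type. We show by induction that they then agree on all formulas of rank at most $r$.

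They have the same label. Each guard is a union of languages among $H_1,H_2,H_3$ and the complement of $H_1\cup H_2\cup H_3$. For $r\ge1$, it thus suffices to answer each jump, in either word, by a jump of the same one of these four kinds, with $(r-1)$-matched targets. By symmetry, consider a jump to the right.

- If the target is in the $r$-border, we copy it.
- If the target is outside the $r$-border and the jump is a link, both sources are outside the $r$-border. They have the same local $r$-type, so we can answer with a link of the same kind.
- Otherwise, we choose a position with the same local $(r-1)$-type as the target in the $r$-th copy of $Q$ from the right. It lies outside the $(r-1)$-border, in a block strictly to the right of the source. So our jump is not a link either.

The leftmost positions are $k$-matched. Since $k$ is arbitrary, $L_c\notin\mathrm{TL}(\mathcal C)$. ∎

By Remark 4, definability is therefore undecidable for $\mathrm{FO}^2$ with the order and the three infix predicates given by $H_1,H_2,H_3$.

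### 6.2 Intersection and regularity

In the last two examples, $A=\{a\}$ and we identify words with their lengths.

**Proposition 16.** *There is a class $\mathcal C$ of regular languages, containing $\emptyset$ and $A^*$ and closed under union and quotients, for which $\mathcal C$-separation is decidable and $\mathrm{TL}(\mathcal C)$-membership is not.*

*Proof.* Let $p_n$ be the $n$-th odd prime. The set
$$Q=\{2^tp_n\mid\text{the $n$-th Turing machine halts after exactly $t$ steps}\}$$
is decidable. Let $\mathcal C$ consist of the finite unions of cofinite languages and of complements of residue classes modulo members of $Q$. It has the stated closure properties.

Consider regular languages $L_1,L_2$. If $L_2$ is finite, then $L_1$ is separable from it exactly when they are disjoint. Otherwise, a separator can only be a union of complements of residue classes containing $L_2$. Their moduli divide the difference of two fixed distinct elements of $L_2$. So there are finitely many candidates, and we can compute them. Hence separation is decidable.

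Let $p=p_n$. If the $n$-th machine halts, then $(a^p)^*$ is a Boolean combination of members of $\mathcal C$, so it is in $\mathrm{TL}(\mathcal C)$. Otherwise, the guards of any given formula are ultimately periodic, with a common period $q$ coprime to $p$. The languages ultimately of period $q$ form a prevariety $\mathcal D$. By the Chinese remainder theorem, all pairs in the syntactic monoid $\mathbb Z/p\mathbb Z$ of $(a^p)^*$ are $\mathcal D$-pairs. The unique orbit is thus a nontrivial group, and $(a^p)^*\notin\mathrm{TL}(\mathcal D)$ by Theorem 8. So no formula defines $(a^p)^*$. ∎

**Proposition 17.** *There are a Boolean algebra $\mathcal C$ closed under quotients and a regular language in $\mathrm{TL}(\mathcal C)$ having a $\mathcal C$-orbit outside $\mathsf{DA}$.*

*Proof.* Let $\mathcal C$ be the Boolean algebra generated by the quotients of $H=\{2m^2-1\mid m\ge1\}$. Each of its members has density $0$ or $1$, so none separates the even numbers from the odd ones, or conversely. Hence the language of odd numbers has the orbit $\mathbb Z/2\mathbb Z$.

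By Lagrange's four-square theorem, $|w|+1$ is even if and only if it is a sum of one to four numbers $2m^2$ with $m\geq1$. This says that $max$ is reachable from $min$ by one to four jumps guarded by $H$. So the language of odd numbers is in $\mathrm{TL}(\mathcal C)$. ∎

## 7 Conclusion

The characterization of generalized unary temporal logic by orbits in $\mathsf{DA}$ holds for all positive prevarieties, over finite and infinite words. It fails once quotients, intersection or regularity is given up.

Three questions remain. The class in Proposition 16 is infinite, and we do not know whether membership is decidable for every *finite* class of regular languages closed under quotients. Next, our proof gives a computable but very large bound on the rank of a defining formula, and we do not know whether a bound depending only on $M$ exists. Finally, Case 2 of Proposition 13 uses the loops on both sides of a frame. It therefore does not settle whether the characterizations of the pure-future and pure-past fragments in [15] hold without complement.
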